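\documentclass[oneside]{amsart}

\usepackage[letterpaper,body={14.0cm,22.0cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\newcommand{\M}{\operatorname{M}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\begin{document}

\title[Efficient presentations of symplectic groups]{Efficient presentations of the simple symplectic groups over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F05, 20D06, 20F36, 20J06}
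\keywords{Efficient presentation, deficiency, Schur multiplier, symplectic group, braid group}

\begin{abstract}
Let $p \ge 5$ be a prime. We prove that the simple group $\PSp_{2g}(p)$ has a presentation with two generators and three relations for every $g \ge 2$. Since its Schur multiplier has order two, neither number can be lowered, and the group is efficient. This extends to all ranks the theorem of Sunday on $\PSL_2(p)$ [Canad. J. Math. {\bf 24} (1972), 1129--1131]. The presentations are explicit and have the same form in every rank.
\end{abstract}

\maketitle

\section{Introduction}

The deficiency of a finite group $G$ is the largest value of $|X|-|R|$ over all finite presentations $\gen{X \mid R}$ of $G$. Schur \cite{Schur} showed that $|R|-|X|$ is never smaller than the minimal number of generators of the Schur multiplier $\M(G)$. The group $G$ is called efficient if some presentation attains this bound. The first inefficient finite groups, all of them solvable, were found by Swan \cite{Swan}.

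In 1972 Sunday \cite{Sunday} presented $\PSL_2(p)$, for every prime $p \ge 5$, with two generators and three relations. This led to the question whether every finite simple group is efficient (see \cite{Williams}). Computer searches have given a positive answer for many groups of order below five million \cite{CHRR1, CHRR2}. Campbell and Robertson \cite{CR} proved that $\SL_2(p)$ has deficiency zero, and Wilson \cite{Wilson} conjectured that two relations suffice for the universal cover of any finite simple group. Guralnick, Kantor, Kassabov and Lubotzky \cite{GKKL} presented all finite simple groups of Lie type, other than the Ree groups ${}^2G_2(q)$, with two generators and at most $80$ relations, and gave smaller bounds for individual families. They also constructed efficient groups, not simple, with alternating composition factors. As far as we know, the groups $\PSL_2(p)$ form the only infinite family of non-abelian simple groups shown to be efficient in the literature.

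In this paper we answer the question for the symplectic groups over the prime fields $\FF_p$ with $p \ge 5$, with no restriction on the rank. Throughout, $p \ge 5$ is a prime and $g \ge 2$ is an integer.

\begin{thma}
The group $\PSp_{2g}(p)$ has a presentation with two generators and three relations.
\end{thma}

The multiplier of $\PSp_{2g}(p)$ has order two, and $\PSp_2(p)=\PSL_2(p)$. So Theorem A and Sunday's theorem give the following.

\begin{cor}
For every $n \ge 1$ and every prime $p \ge 5$, the simple group $\PSp_{2n}(p)$ is efficient. Its deficiency is $-1$, and the least number of relations in a presentation of it is three.
\end{cor}

To describe the presentation, we define words $s_j$ and $t_j$ in two letters $a$ and $d$ by
\begin{equation}\label{eqst}
s_1=a, \qquad t_0=d, \qquad t_j=s_j^{-1}t_{j-1}, \qquad s_{j+1}=t_{j-1}s_jt_{j-1}^{-1} \qquad (j \ge 1).
\end{equation}
Put $c_j=s_j^{-1}s_{j+2}s_js_{j+2}^{-1}$ and, for $\varepsilon=\pm1$,
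\[
y=s_3^{-1}(s_1s_2)^3t_2, \qquad
W=c_2c_3\cdots c_{2g-1}\,(s_{2g}s_{2g+1})^{6\varepsilon}\,s_{2g+1}^{\,p}\,t_{2g+1}.
\]
For coprime integers $r$ and $k$, let $\omega_{r,k}(x_1,x_2)$ be a primitive element of the free group on $x_1,x_2$ with exponent sum $r$ in $x_1$ and $-k$ in $x_2$. Set $\mu=2g-1-12\varepsilon-p$. We call a triple of integers $(\varepsilon,k,l)$, with $\varepsilon=\pm 1$, \emph{admissible} if

(i) $k \equiv 2 \pmod p$ and $\gcd(2g,k)=1$;

(ii) $l \equiv 4g-4 \pmod p$ and $\gcd(2g-1,l)=1$;

(iii) the integers $N_1=2g\mu-k$ and $N_2=(2g-1)(\mu+5)-l$ are coprime.

\noindent Admissible triples always exist, and Theorem A is a consequence of the next result.

\begin{thmb}
If $(\varepsilon,k,l)$ is admissible, then
\[
\PSp_{2g}(p) \cong \gen{\,a,d \mid \omega_{2g,k}(t_2,a)=\omega_{2g-1,l}(y,a)=W=1\,}.
\]
\end{thmb}

The proof rests on a simple observation: if a product $xx'$ is trivial, then whatever commutes with $x'$ also commutes with $x$. Applied repeatedly to $W$, it extracts all the relations of a braid group from one word and shows that the remaining factors are central. The presented group turns out to be a perfect central extension of $\PSp_{2g}(p)$, and the Schur multiplier then leaves only two possibilities. The word $y$ is chosen so as to exclude $\Sp_{2g}(p)$.

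We do not treat $p=2$, $p=3$ or non-prime fields, and we do not prove Wilson's conjecture for $\Sp_{2g}(p)$. Section 2 collects the results we quote and some computations with transvections. Theorems A and B are proved in Section 3. In Section 4 we make the presentations numerically explicit in ranks two and three, and discuss the roles of the word $y$ and of the hypothesis on $p$.

\section{Notations and preliminaries}

We say that two elements $x,x'$ of a group \emph{braid} if $xx'x=x'xx'$. In that case $x$ and $x'$ are conjugate, and $(xx')^3$ commutes with both of them. The braid group $B_n$ is generated by $\sigma_1,\dots,\sigma_{n-1}$, subject to the \emph{Artin relations}: $\sigma_i$ and $\sigma_{i+1}$ braid, while $\sigma_i$ and $\sigma_j$ commute for $|i-j| \ge 2$. Our letters $a$ and $d$ correspond to Artin's generators $\sigma_1$ and $\sigma_1\cdots\sigma_{n-1}$ \cite{Artin}.

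The following lemma is well known. It is a form of the familiar device of merging two commuting generators of coprime orders into one, which is used, for instance, in \cite{GKKL}.

\begin{lemma}\label{lemroot}
Let $r$ and $k$ be coprime. Then a word $\omega_{r,k}$ exists. Two elements $x_1,x_2$ of a group satisfy $\omega_{r,k}(x_1,x_2)=1$ if and only if they commute and $x_1^r=x_2^k$.
\end{lemma}

\begin{proof}
The automorphism group of the free group of rank two maps onto $\GL_2(\ZZ)$, and this gives the existence. Since $\omega_{r,k}$ is primitive, the group $\gen{x_1,x_2 \mid \omega_{r,k}}$ is infinite cyclic. It therefore coincides with its abelianization $\ZZ^2/\gen{(r,-k)}$.
\end{proof}

Given an alternating form $(\ ,\ )$ and a vector $v$, we write $\tau_v$ for the transvection $x \mapsto x+(x,v)v$. Linear maps act on the left. A sequence of vectors $v_1,v_2,\dots$ is a \emph{chain} if $(v_i,v_{i+1})=1$ and $(v_i,v_j)=0$ for $|i-j| \ge 2$. The transvections $\tau_i=\tau_{v_i}$ of a chain satisfy the Artin relations. Moreover, $(\tau_i\tau_{i+1})^3$ acts as $-1$ on the plane spanned by $v_i,v_{i+1}$ and as $1$ on its orthogonal complement.

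Taking a chain as a basis of $\ZZ^{2g}$, we obtain the representation
\[
\rho_g : B_{2g+1} \to \Sp_{2g}(\ZZ), \qquad \sigma_i \mapsto \tau_i,
\]
which is the reduced Burau representation at $-1$. We shall use the following known results.

\begin{thm}\label{thmknown}
Let $g \ge 2$ and let $p \ge 5$ be a prime.

\textup{(i)} \textup{(A'Campo \cite{ACampo})} The image of $\rho_g$ contains the principal congruence subgroup of level $2$. In particular it maps onto $\Sp_{2g}(p)$.

\textup{(ii)} \textup{(Brendle, Margalit and Putman \cite{BMP})} The kernel of $\rho_g$ is generated by the squares of the Dehn twists about curves surrounding an odd number of marked points. Equivalently, it is the normal closure of the elements
\[
z_j=(\sigma_1\sigma_2\cdots\sigma_{2j})^{4j+2}, \qquad 1 \le j \le g.
\]

\textup{(iii)} \textup{(Margulis \cite{Margulis})} A normal subgroup of a finite index subgroup of $\Sp_{2g}(\ZZ)$ is finite or of finite index.

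\textup{(iv)} \textup{(Mennicke \cite{Mennicke}; Bass, Milnor and Serre \cite{BMS})} Every finite index subgroup of $\Sp_{2g}(\ZZ)$ contains a principal congruence subgroup.

\textup{(v)} \textup{(Steinberg \cite{Steinberg})} The group $\Sp_{2g}(p)$ is perfect and has trivial Schur multiplier. Hence it is the universal central extension of $\PSp_{2g}(p)$.
\end{thm}

Presentations of $\Sp_{2g}(p)$ as a quotient of a braid group were given by Wajnryb \cite{Wajnryb}; see also Banerjee and Huxford \cite{BH}. We need a version in which the additional relations involve only two of the generators. It follows quickly from Theorem \ref{thmknown}, and we claim no novelty for it.

\begin{prop}\label{propQ}
Let $Q_g$ be the quotient of $B_{2g+1}$ by the relations $\sigma_1^p=(\sigma_1\sigma_2)^6=1$. Then $Q_g \cong \Sp_{2g}(p)$.
\end{prop}

\begin{proof}
Let $\Lambda$ be the image of $\rho_g$, and let $N$ be the normal closure of $\tau_1^p$ in $\Lambda$. We first show that $\Lambda/N \cong \Sp_{2g}(p)$. Let bars denote closures in $\prod_\ell \Sp_{2g}(\ZZ_\ell)$, where $\ZZ_\ell$ is the ring of $\ell$-adic integers. By parts (i), (iii) and (iv) of Theorem \ref{thmknown}, $N$ contains a principal congruence subgroup. Hence $\Lambda/N \cong \bar\Lambda/\bar N$. By part (i), $\bar\Lambda$ is the product of its projections $\Lambda_\ell$, and $\Lambda_\ell=\Sp_{2g}(\ZZ_\ell)$ for odd $\ell$.

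All the $\tau_i^p$ lie in $N$. The closure of $\gen{\tau_i^p}$ contains the $p$-component of $\tau_i^p$ and, for each $\ell \ne p$, the $\ell$-component of $\tau_i$. Thus $\Lambda_\ell \le \bar N$ for $\ell \ne p$. The kernel $C$ of $\Sp_{2g}(\ZZ_p) \to \Sp_{2g}(p)$ is a pro-$p$ group whose Frattini quotient is the Lie algebra $\mathfrak{sp}_{2g}(\FF_p)$. The conjugates of $\tau_1^p$ map to the elements $x \mapsto (x,v)v$ with $v \neq 0$, and these span the Lie algebra. So $C \le \bar N$. Since $N$ is trivial modulo $p$, we get $\Lambda/N \cong \Sp_{2g}(p)$.

We now argue by induction on $g \ge 2$. In $Q_g$ we have $z_1=1$ by definition. For $2 \le j<g$, the element $z_j$ maps to the identity under the epimorphism $Q_j \to \Sp_{2j}(p)$, which is an isomorphism by induction. Hence $z_j=1$ in $Q_j$, and so in $Q_g$. By Theorem \ref{thmknown}(ii) and the centrality of $z_g$ in $B_{2g+1}$, it follows that
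\[
Q_g/\gen{z_g} \cong \Lambda/N \cong \Sp_{2g}(p).
\]
The abelianization of $Q_g$ has order $\gcd(p,12)=1$. So $Q_g$ is a perfect central extension of $\Sp_{2g}(p)$, and Theorem \ref{thmknown}(v) finishes the proof.
\end{proof}

We next fix a model of the natural module. Give the $\FF_p$-space with basis $e_1,\dots,e_{2g+2}$ the alternating form with $(e_i,e_j)=1$ for $i<j$, and put $v_i=e_i-e_{i+1}$ for $1 \le i \le 2g+1$. Then $(e_j,v_i)=-1$ for $j \in \{i,i+1\}$, and $(e_j,v_i)=0$ otherwise. Hence $v_1,\dots,v_{2g+1}$ is a chain. It spans the space of vectors with coordinate sum zero, and the radical of this space is spanned by
\[
w=e_1-e_2+e_3-\cdots-e_{2g+2}=v_1+v_3+\cdots+v_{2g+1}.
\]
Let $V$ be the quotient by the radical. It has the basis $v_1,\dots,v_{2g}$, and we identify $\Sp(V)$ with $\Sp_{2g}(p)$. Set
\[
D_j=\tau_j\tau_{j+1}\cdots\tau_{2g+1} \quad (1 \le j \le 2g+1), \qquad D_{2g+2}=1.
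\]
Since $\tau_ie_i=e_{i+1}$, we have
\begin{equation}\label{eqD}
D_je_i=e_i \quad (i<j), \qquad D_je_i=e_{i+1} \quad (j \le i \le 2g+1).
\end{equation}

\begin{lemma}\label{lemmat}
Let $Y=\tau_3^{-1}(\tau_1\tau_2)^3D_3$. Then $D_3$ and $Y$ commute with $\tau_1$, and in $\Sp(V)$ we have
\[
D_3^{2g}=\tau_1^2, \qquad Y^{2g-1}=-\tau_1^{4g-4}.
\]
\end{lemma}

\begin{proof}
The first assertion follows from the Artin relations.

The vector $w'=w-v_1=e_3-e_4+\cdots-e_{2g+2}$ is fixed by $\tau_i$ for $i \ge 3$. From $D_3w'=w'$ and \eqref{eqD} we get $D_3e_{2g+2}=e_3-2w'$. So $D_3^{2g}e_i=e_i-2w'$ for all $i \ge 3$. If $x=\sum x_ie_i$ has coordinate sum zero, then
\[
D_3^{2g}x=x+2(x_1+x_2)w'=x-2(x,v_1)w'.
\]
As $w'=-v_1$ in $V$, this says that $D_3^{2g}=\tau_1^2$.

Let $P$ be the plane spanned by $v_1$ and $v_2$, so that $P^\perp$ is spanned by $v_4,\dots,v_{2g+1}$. For $u \in P^\perp$ define
\[
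E_u(x)=x+2(x,u)v_1+2(x,v_1)u \qquad (x \in V).
\]
These maps commute with $\tau_1$, and direct substitution gives
\begin{equation}\label{eqE}
E_uE_{u'}=E_{u+u'}\,\tau_1^{4(u',u)}.
\end{equation}
Put $\zeta=(\tau_1\tau_2)^3$ and $u_0=v_1+v_3 \in P^\perp$. Then $v_3=u_0-v_1$ and $\zeta v_3=u_0+v_1$, whence
\[
\tau_3^{-1}\zeta\tau_3=\tau_{u_0-v_1}^{-1}\tau_{u_0+v_1}\zeta=E_{u_0}\zeta.
\]
Therefore $-Y=E_{u_0}A$, where $A=-\zeta D_4$ acts as $1$ on $P$ and as $-D_4$ on $P^\perp$.

Write $r=2g-1$ and $f=e_1-e_2+e_3$. By \eqref{eqD},
\[
u_i:=A^iu_0=(-1)^i(f-e_{4+i}) \qquad (0 \le i \le r-1).
\]
These vectors span $P^\perp$, since $u_i+u_{i+1}=\pm v_{4+i}$. Their sum is $w$, which is zero in $V$. Thus $A^ru_0=u_0$, and so $A^r=1$. Also $(u_i,u_j)=(-1)^{i+j}$ for $i<j$. As $r$ is odd, this gives $\sum_{i<j}(u_j,u_i)=(r-1)/2$. Using $AE_uA^{-1}=E_{Au}$ and \eqref{eqE}, we conclude that
\[
(-Y)^r=E_{u_0}E_{u_1}\cdots E_{u_{r-1}}A^r=\tau_1^{2(r-1)}=\tau_1^{4g-4}. \qedhere
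\]
\end{proof}

\section{Proofs}

Let $a$ and $d$ be elements of any group, and define $s_j$ and $t_j$ by \eqref{eqst}. Put
\[
K_j=\gen{s_j,t_{j-1}}=\gen{s_j,t_j} \qquad (j \ge 1).
\]
Then $K_1 \ge K_2 \ge \cdots$. In particular $K_j$ contains $s_i$, $t_i$ and $c_i$ for all $i \ge j$.

\begin{lemma}\label{lemchain}
Let $j \ge 1$.

\textup{(i)} The element $t_{j+1}$ commutes with $s_j$ if and only if $s_j$ and $s_{j+1}$ braid.

\textup{(ii)} If $s_j$ centralizes $K_{j+2}$, then $s_j$ and $s_{j+1}$ braid, and so do $s_{j+1}$ and $s_{j+2}$.
\end{lemma}

\begin{proof}
Since $t_{j-1}=s_js_{j+1}t_{j+1}$, the definition of $s_{j+1}$ can be written as
\[
s_{j+1}s_js_{j+1}=s_js_{j+1}\,(t_{j+1}s_jt_{j+1}^{-1}).
\]
This proves (i). Now suppose that $s_j$ centralizes $K_{j+2}=\gen{s_{j+2},t_{j+1}}$. By (i), $s_j$ and $s_{j+1}$ braid. Conjugation by $t_{j-1}=s_jt_j$ sends $s_j$ to $s_{j+1}$, and it sends $s_{j+1}$ to $s_js_{j+2}s_j^{-1}=s_{j+2}$. Hence $s_{j+1}$ and $s_{j+2}$ braid as well.
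\end{proof}

The main step is the following.

\begin{thm}\label{thmunpack}
Let $\Gamma$ be a group generated by $a$ and $d$. Suppose that $a$ commutes with $t_2$ and $s_3$, and that $W=1$. Then

\textup{(i)} $s_1,\dots,s_{2g+1}$ satisfy the Artin relations and generate $\Gamma$;

\textup{(ii)} the subgroup $Z=\gen{s_{2g+1}^{\,p},\,(s_{2g}s_{2g+1})^6}$ is central in $\Gamma$ and contains $t_{2g+1}$.
\end{thm}

\begin{proof}
Write $b=(s_{2g}s_{2g+1})^{6\varepsilon}s_{2g+1}^{\,p}$ and $t=t_{2g+1}$. We claim that
\begin{equation}\label{eqcent}
[s_j,K_{j+2}]=1 \qquad (1 \le j \le 2g-1).
\end{equation}
For $j=1$ this is the hypothesis. Let $2 \le j \le 2g-1$ and assume \eqref{eqcent} for all smaller indices. Then $c_2=\cdots=c_{j-1}=1$, and the relation $W=1$ becomes
\[
\big(s_j^{-1}s_{j+2}s_j\big)\big(s_{j+2}^{-1}\,c_{j+1}\cdots c_{2g-1}\,b\,t\big)=1.
\]
The second factor lies in $K_{j+1}$, which is centralized by $s_{j-1}$. Hence $s_{j-1}$ commutes with the first factor too. In other words, $s_{j+2}$ commutes with $s_js_{j-1}s_j^{-1}$. By Lemma \ref{lemchain}(ii), applied with the index $j-1$, the elements $s_{j-1}$ and $s_j$ braid, so that
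\[
s_js_{j-1}s_j^{-1}=s_{j-1}^{-1}s_js_{j-1}.
\]
Since $s_{j+2}$ also commutes with $s_{j-1}$, it commutes with $s_j$. The same application of Lemma \ref{lemchain}(ii) shows that $s_j$ and $s_{j+1}$ braid. So $t_{j+1}$ commutes with $s_j$ by Lemma \ref{lemchain}(i). As $K_{j+2}=\gen{s_{j+2},t_{j+1}}$, the claim is proved.

The Artin relations for $s_1,\dots,s_{2g+1}$ follow from \eqref{eqcent} and Lemma \ref{lemchain}(ii). What is left of $W=1$ is $t=b^{-1}$. Since $d=s_1\cdots s_{2g+1}t$, assertion (i) holds.

The element $t$ commutes with $s_1,\dots,s_{2g-1}$ by \eqref{eqcent}, and with $s_{2g}$ by Lemma \ref{lemchain}(i). The element $b$ commutes with $s_{2g+1}$, because $(s_{2g}s_{2g+1})^3$ does. Hence $b=t^{-1}$ is central. Now both $b$ and $(s_{2g}s_{2g+1})^6$ commute with $s_{2g}$, so $s_{2g+1}^{\,p}$ commutes with $s_{2g}$. It commutes with every other $s_i$, $i \le 2g+1$, by the Artin relations. Thus $s_{2g+1}^{\,p}$ is central, and (ii) follows.
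\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\Gamma$ be the presented group and let $G=\PSp_{2g}(p)$. By Lemma \ref{lemroot}, the relations of $\Gamma$ are equivalent to
\begin{equation}\label{eqrel}
[a,t_2]=1, \qquad t_2^{2g}=a^k, \qquad [a,y]=1, \qquad y^{2g-1}=a^l, \qquad W=1.
\end{equation}

\smallskip
\emph{Step 1: $\Gamma$ maps onto $G$.} Substitute $a=\tau_1$ and $d=D_1$ in $\Sp(V)$. The Artin relations give $D_j\tau_jD_j^{-1}=\tau_{j+1}$ for $j \le 2g$. Therefore $s_j$ takes the value $\tau_j$ and $t_j$ takes the value $D_{j+1}$, for $1 \le j \le 2g+1$. It follows that $y$ takes the value $Y$, and that every factor of $W$ takes the value $1$. By Lemma \ref{lemmat} and the congruences on $k$ and $l$, all the relations \eqref{eqrel} hold, except that
\begin{equation}\label{eqsign}
Y^{2g-1}=-\tau_1^{\,l}.
\end{equation}
The sign disappears in $G$. The $\tau_i$ generate $\Sp(V)$ by Theorem \ref{thmknown}(i), so we obtain an epimorphism $\pi:\Gamma \to G$.

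\smallskip
\emph{Step 2: $\Gamma$ is perfect.} In the abelianization, written additively, we have $s_j=a$ and $t_j=d-ja$. The relation $W=1$ reads
\[
(12\varepsilon+p)a+d-(2g+1)a=0.
\]
So the abelianization is generated by $a$, and $t_2=\mu a$ and $y=(\mu+5)a$. The second and fourth relations in \eqref{eqrel} give $N_1a=N_2a=0$. Since $N_1$ and $N_2$ are coprime, $a=0$.

\smallskip
\emph{Step 3: the kernel of $\pi$ is central.} Since $a$ commutes with $t_2$, the elements $s_1$ and $s_2$ braid by Lemma \ref{lemchain}(i). Hence $a$ commutes with $(s_1s_2)^3$. It also commutes with $y$, and therefore with $s_3=(s_1s_2)^3t_2y^{-1}$. So Theorem \ref{thmunpack} applies to $\Gamma$. Let $Z$ be the central subgroup which it provides, and note that $\pi(Z)=1$.

In $\Gamma/Z$ we have $a^p=1$, because $a$ is conjugate to $s_{2g+1}$. There we also have $t_2=s_3\cdots s_{2g+1}$, and thus
\[
a^2=a^k=(s_3\cdots s_{2g+1})^{2g}.
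\]
As $p$ is odd, $\Gamma/Z$ is generated by $s_2,\dots,s_{2g+1}$. Hence $\sigma_i \mapsto s_{2g+2-i}$ defines an epimorphism $Q_g \to \Gamma/Z$. By Proposition \ref{propQ}, $|\Gamma/Z| \le 2|G|$. So $(\ker\pi)/Z$ has order at most two, and $\ker\pi$ lies in the second centre of $\Gamma$. The second centre of a perfect group equals its centre, by the three subgroup lemma. Hence $\ker \pi$ is central.

\smallskip
\emph{Step 4: $\pi$ is injective.} Suppose not. By Steps 2 and 3 and Theorem \ref{thmknown}(v), there is an isomorphism $\Gamma \to \Sp(V)$ lifting $\pi$. It sends $a$ to $\alpha\tau_1$ and $d$ to $\beta D_1$, for some signs $\alpha$ and $\beta$. Then it sends $s_j$ to $\alpha\tau_j$ and $t_j$ to $\alpha^j\beta D_{j+1}$.

The relation $t_2^{2g}=a^k$ gives $\tau_1^2=\alpha^k\tau_1^2$. Here $k$ is odd, being prime to $2g$, so $\alpha=1$. The image of $W$ is then the scalar $\beta$, so $\beta=1$. Now the relation $y^{2g-1}=a^l$ contradicts \eqref{eqsign}. Hence $\pi$ is an isomorphism.
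\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem B it is enough to find an admissible triple. Choose $k$ congruent to $2$ modulo $p$, and to $1$ modulo every prime other than $p$ dividing $2g$. Then (i) holds and $N_1$ is odd.

The two values of $N_1$ given by $\varepsilon=\pm1$ differ by $48g$. If both were divisible by $p$, then $p$ would divide $g$ and we would have $N_1 \equiv -2 \pmod p$, a contradiction. So we may fix $\varepsilon$ with $p \nmid N_1$.

Every prime $\ell \ne p$ dividing $(2g-1)N_1$ is at least $3$. By the Chinese remainder theorem, there is an integer $l \equiv 4g-4 \pmod p$ which is congruent to neither $0$ nor $(2g-1)(\mu+5)$ modulo each such $\ell$. Then (iii) holds. If $p$ divides $2g-1$, then $l \equiv -2 \pmod p$. So (ii) holds in all cases.
\end{proof}

\section{Examples}

We first list admissible triples in the two smallest ranks. If $k=rq\pm1$, one may take
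\[
\omega_{r,k}(x_1,x_2)=(x_1x_2^{-q})^r\,x_2^{\mp1}.
\]

\medskip
\noindent{\bf Example 1.} Let $g=2$ and $\varepsilon=-1$, so that $\mu=15-p$. If $p \equiv 1 \pmod 3$, take $k=2-3p$ and $l=4-2p$. Then $N_1=58-p$ and $N_2=56-p$. If $p \equiv 2 \pmod 3$, take $k=2-5p$ and $l=4-4p$. Then $N_1=58+p$ and $N_2=56+p$. In both cases $N_1$ and $N_2$ are consecutive odd numbers, and the triple is admissible. For instance, the group $\PSp_4(7)$, of order $138\,297\,600$, has the efficient presentation
\[
\gen{\,a,d \mid (t_2a^5)^4=a,\ \ (ya^3)^3=a^{-1},\ \ c_2c_3(s_4s_5)^{-6}s_5^7\,t_5=1\,}.
\]

\medskip
\noindent{\bf Example 2.} Let $g=3$ and $\varepsilon=-1$, so that $\mu=17-p$. If $p \not\equiv 3 \pmod 5$, take $k=2+3p$ and $l=8+4p$. Then $N_1=100-9p$ and $N_2=102-9p$. If $p \equiv 3 \pmod 5$, take $k=2-3p$ and $l=8-2p$. Then $N_1=100-3p$ and $N_2=102-3p$. These triples are admissible, and they give efficient presentations of all the groups $\PSp_6(p)$ with $p \ge 5$.

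\medskip
The next example shows that the choice of $y$ decides which central extension is presented.

\medskip
\noindent{\bf Example 3.} Replace $y$ by $s_3t_2$. In the definition of admissibility, require $l \equiv 2 \pmod p$ and put $N_2=(2g-1)(\mu+1)-l$. Such triples exist by the argument for Theorem A. The standard identity $(\sigma_1\delta)^{2g-1}=\delta^{2g}$ in $B_{2g}$, where $\delta=\sigma_1\cdots\sigma_{2g-1}$, gives
\[
(\tau_3D_3)^{2g-1}=D_3^{2g}=\tau_1^2.
\]
So all the relations now hold in $\Sp(V)$. Step 3 of the proof of Theorem B still shows that the kernel of $\Gamma \to \PSp_{2g}(p)$ is central, since $\Gamma$ is perfect as in Step 2. Hence the new presentation defines $\Sp_{2g}(p)$. It has two generators and three relations, one relation more than Wilson's conjecture predicts.

\medskip
The last example shows where the method breaks down for $p=3$.

\medskip
\noindent{\bf Example 4.} For $p=3$ the abelianization of $Q_g$ has order $3$, whereas $\Sp_{2g}(3)$ is perfect for $g \ge 2$. So Proposition \ref{propQ} is false for this prime. The element $z_2$ survives in $Q_g$, since its exponent sum is $40$. It involves four consecutive generators, while the factor $b$ of $W$ has to lie in $K_{2g}$ for the proof of Theorem \ref{thmunpack} to work. We therefore leave the groups $\PSp_{2g}(3)$ aside.

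\end{document}
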